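# The theta formula for inverted Habiro series holds for all homogeneous braid knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svoboda expressed Park's inverted Habiro series of a knot through the Gukov–Manolescu series and truncated theta functions. His identity is one of formal $q$-series, and it assumes a lower bound condition. We prove this condition for every homogeneous braid knot and show that the identity holds between meromorphic functions. The main ingredient is a sharp bound that is independent of the knot: the $m$-th coefficient of the normalized Gukov–Manolescu series involves only powers $q^j$ with $|j|\le\lfloor m^2/4\rfloor$. For arbitrary series, we replace the lower bound condition by a necessary and sufficient one.

## 1. Introduction

Write $(a)_k=\prod_{j=0}^{k-1}(1-aq^j)$, and let $\delta(f)$ be the lowest exponent of $q$ in $f$.

Let $J_{K,N}(q)$ be the colored Jones polynomial of a knot $K$ for the $N$-dimensional representation, normalized to be $1$ on the unknot. The Melvin–Morton–Rozansky expansion [MM, BG, R] is a series $\mathcal J_K(x,\hbar)=\sum_k R_k(x)\hbar^k$. The $R_k(x)=R_k(x^{-1})$ are rational functions regular at $x=1$, and $J_{K,N}(e^\hbar)=\mathcal J_K(e^{N\hbar},\hbar)$ for all $N\geq1$.

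A *homogeneous braid knot* is the closure of a braid word in which each generator $\sigma_i$ occurs with only one sign. For a nontrivial knot of this kind, Park [P21, Thm. 1] constructed the Gukov–Manolescu series [GM]
$$F_K(x)=\sum_{i\ge0}f_i(q)x^i,\qquad f_i\in\mathbb Z[q^{\pm1}].$$
In the normalization of [S], it is the unique such series that at $q=e^\hbar$ equals the expansion of $(1-x^{-1})\mathcal J_K$ at $x=0$. Park's *inverted Habiro series* is
$$P_K(x)=(x^{-1}-1)\sum_{k\ge0}\frac{a_{-k-1}(q)}{\prod_{j=0}^k(x+x^{-1}-q^j-q^{-j})}.\tag{1.1}$$
Its coefficients are determined by requiring that the termwise expansion at $x=0$ be $F_K$. Put
$$\theta(x)=(q)_\infty(x)_\infty(q/x)_\infty,\qquad \theta_i(x)=(-1)^iq^{\binom{i+1}2}\Big(1+\sum_{j\ge1}(-1)^jq^{\binom{j+1}2+ij}(x^j+x^{-j})\Big).$$

### Previous results

Svoboda [S, Thm. 1.2] proved the identity of formal $q$-series
$$P_K(x)=\frac1{\theta(x)}\sum_{i\ge0}f_i\,\theta_i(x)\tag{1.2}$$
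assuming the *lower bound condition*
$$\delta(a_{-k-1})\ge-\binom k2+C\quad\text{for all }k\text{ and some constant }C.\tag{LBC}$$
He reported computational evidence that (LBC) holds for homogeneous braid knots with up to 13 crossings, and he left meromorphicity open.

Some hypothesis on $K$ is needed. Computations show that $\delta(f_i)/i^2$ has a limit below $-1/2$ for fibered knots such as $9_{44}$, which disproves meromorphicity in general [OPSSS, §6]. Convergence of (1.1) is known in many examples; see [P21, S, KMM].

For a homogeneous braid knot of genus $g$, the leading term of $F_K$ is $\pm q^\ell x^{g-1}$, where $g-\ell$ is the Hopf invariant [OSSS]. For these knots $F_K$ also has a quiver form [E+] and an expression as a count of flow loops [P26]. Formulas of this kind give quadratic degree bounds whose constants depend on the braid. I know of no earlier proof of (LBC), of meromorphicity, or of a uniform degree bound for this class.

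### New results

**Theorem 1.** *Let $K$ be any nontrivial homogeneous braid knot, with $g$ and $\ell$ as above.*

*(a) We have $a_{-k-1}=0$ for $k<g-1$. For $k\ge g-1$, every exponent $j$ of $q$ in $a_{-k-1}$ satisfies*
$$|j-\ell|\le\binom k2-\binom{g-1}2 .$$
*If $g\ge2$, both extreme exponents occur for every $k\ge g-1$. For every $g$, (LBC) holds.*

*(b) Identity (1.2) holds in $\mathbb Q(x)((q))$. Both series in it converge absolutely and locally uniformly for $0<|q|<1$ and $x\in\mathbb C^*\setminus q^{\mathbb Z}$. The function $\theta P_K$ extends holomorphically to $\mathbb C^*\times\{0<|q|<1\}$, and (1.2) is an identity of meromorphic functions there.*

*(c) $F_K$ is the asymptotic expansion of $P_K$ at $0$. Precisely, fix $0<|q|<1$, $\rho>0$ and $M\ge0$. Then $P_K(x)=\sum_{i<M}f_ix^i+O(|x|^M)$ as $x\to0$ subject to $|1-q^j/x|\ge\rho$ for all $j\ge1$.*

Condition (LBC) turns out to be equivalent to $\delta(f_i)\ge-\binom i2+C$. We prove a bound with half that quadratic growth.

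**Theorem 2.** *For $K$ as in Theorem 1, write*
$$F_K=\pm q^\ell x^{g-1}\sum_{m\ge0}\Phi_m(q)x^m,\qquad\Phi_0=1.$$
*Then every exponent $j$ of $q$ in $\Phi_m$ satisfies*
$$|j|\le\lfloor m^2/4\rfloor .$$
*The sum of the absolute values of the coefficients of $\Phi_m$ grows at most exponentially in $m$. For each $g\geq 1$ there is a homogeneous braid knot of genus $g$ for which both exponents $\pm\lfloor m^2/4\rfloor$ occur for all $m$.*

The next theorem gives the exact range of validity of (1.2). It concerns an arbitrary series $\sum f_ix^i$ and the associated series (1.1).

**Theorem 3.** *(a) Let $f_i\in\mathbb Z((q))$. Each of the two series in (1.2) converges in $\mathbb Q(x)((q))$ if and only if $\delta(f_i)+\binom{i+1}2\to\infty$. In that case (1.2) holds.*

*(b) Let $f_i\in\mathbb C$, $0<|q|<1$ and $x\in\mathbb C^*\setminus q^{\mathbb Z}$. Each of the two series converges absolutely if and only if $\sum_i|q|^{\binom{i+1}2}|f_i|<\infty$. In that case (1.2) holds.*

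Sections 2 and 3 write $F_K$ as a sum over flows on a directed graph. That formula is a version of Park's flow-loop state sum [P26], and I claim no novelty for it. I prove it from the $R$-matrix because Theorem 2 depends on its exact exponents. The main new argument is the extremal estimate for flows in Section 4. Section 5 proves Theorems 3 and 1, and Section 6 gives an application to Dehn surgery.

## 2. The braid action

Put $\tau=(qx)^{1/2}$. Let $V$ be the space of polynomials in $y$ over $\mathbb Q(q^{1/2},x^{1/2})$, and identify $V^{\otimes n}$ with the polynomials in $y_1,\dots,y_n$. The generator $\sigma_i$ acts on the variables $y_i,y_{i+1}$ by the $R$-matrix of the Verma module:
$$R(y_1^iy_2^j)=\sum_{k=0}^iq^{jk}\tau^{1+j+k}\frac{(q)_i\,(q^{j+1}x)_{i-k}}{(q)_k\,(q)_{i-k}}\;y_1^{i+j-k}y_2^k.\tag{2.1}$$
This action preserves the total degree. Let $V_N$ be the span of $1,y,\dots,y^{N-1}$. At $x=q^{-N}$ the space $V_N^{\otimes n}$ is invariant. If $K$ is the closure of $\beta\in B_n$, the standard quantum trace formula reads
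$$\frac{q^{N/2}-q^{-N/2}}{q^{1/2}-q^{-1/2}}\,J_{K,N}(q)=q^{n(N-1)/2}\operatorname{Tr}\big(q^{-\deg}\beta\mid V_N^{\otimes n}\big).\tag{2.2}$$
See [P20] and [OSSS, §2] for these conventions.

For $A\in\mathbb Z$ and $b,c\ge0$, define
$$w(A,b,c;x,q)=(-1)^Aq^{\binom A2}(qx)^{A+(b+c+1)/2}\,\frac{(q^{A+1})_{b+c}}{(q)_b(q)_c}.$$
Applying $1-q^{-l}=-q^{-l}(1-q^l)$ to each factor of the numerator gives
$$w(-1-a-b-c,b,c;x,q)=-w(a,b,c;x^{-1},q)\qquad(a\ge0).\tag{2.3}$$

Put $\varphi(s,s';y)=(\tau s'y)_\infty/(sy)_\infty$. For $A=(A_0,\dots,A_{n-1})\in\mathbb Z_{\ge0}^n$, define $e_A$ by
$$\prod_{i=1}^n\varphi(s_{i-1},s_i;y_i)=\sum_As_0^{A_0}\cdots s_{n-1}^{A_{n-1}}\,e_A,\qquad s_n=0.$$
By the $q$-binomial theorem, $e_A$ is a nonzero multiple of $y_1^{A_0}\prod_{i\ge1}\prod_{k=0}^{A_i-1}(y_{i+1}-\tau q^ky_i)$. By triangularity, the $e_A$ form a basis of $V^{\otimes n}$.

The next lemma is a form of the known relation between Verma modules and Lawrence representations; compare [JK, P26].

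**Lemma 2.1.** *We have*
$$\sigma_i^{\pm1}e_A=\sum_{b,c\ge0}w(A_i,b,c;x^{\pm1},q^{\pm1})\,e_{(\dots,A_{i-1}-b,\;A_i+b+c,\;A_{i+1}-c,\dots)}.$$
*Terms with a negative index are zero, and $c=0$ if $i=n-1$.*

*Proof.* We work in two variables. Let $T_i$ be the substitution $y_i\mapsto qy_i$. Put $\partial_i=y_i^{-1}(1-T_i)$ and $E=\partial_1+\tau T_1\partial_2$.

The product formula for $\varphi$ gives $\partial\varphi=(s-\tau s'T)\varphi$. Hence $G=\varphi(s_0,s_1;y_1)\varphi(s_1,s_2;y_2)$ satisfies
$$EG=(s_0-\tau^2s_2T_1T_2)G.\tag{2.4}$$

We first check that $R$ commutes with $E$. By the $q$-binomial theorem,
$$X_j(s):=R\big(y_2^j/(sy_1)_\infty\big)=\tau^{1+j}y_1^jY,\qquad Y=\varphi(s,\tau q^js;y_1)\,\varphi(\tau q^js,0;y_2).$$
By (2.4), $EY=sY$. Also $X_{j-1}(qs)=\tau^jy_1^{j-1}(1-sy_1)Y$ for $j\geq 1$. Therefore
$$EX_j(s)=\tau^{1+j}\big(q^jsy_1^j+(1-q^j)y_1^{j-1}\big)Y=sX_j(s)+\tau(1-q^j)X_{j-1}(qs).$$
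The right side equals $RE\big(y_2^j/(sy_1)_\infty\big)$, so $ER=RE$. Since $R$ also commutes with $T_1T_2$, it preserves the power series solutions of (2.4).

Such a solution is determined by its restriction to $y_1=0$. Indeed, the lowest homogeneous part of a nonzero solution is killed by $E$. But $E$ kills no nonzero polynomial divisible by $y_1$, as one sees from the lowest power of $y_1$.

Now write $G=\sum_as_1^aG_a/(q)_a$, where
$$G_a=\frac{(\tau s_2y_2)_\infty}{(s_0y_1)_\infty}\prod_{k=0}^{a-1}(y_2-\tau q^ky_1).$$
Each $G_a$ solves (2.4). With $\rho_a=(-1)^aq^{\binom a2}\tau^{2a+1}$, we claim that
$$RG_a=\rho_a\sum_{b,c\ge0}\frac{(\tau s_0)^b(\tau s_2)^c}{(q)_b(q)_c}\,G_{a+b+c}.$$
Both sides solve (2.4). Formula (2.1) gives $(Rf)(0,y)=\tau f(\tau y,0)$, and Euler's identity gives $\sum_b u^b/(q)_b=1/(u)_\infty$. So both sides restrict to $\rho_ay_2^a/(\tau s_0y_2)_\infty$ at $y_1=0$, which proves the claim.

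Using $(u)_\infty=\sum_b(-u)^bq^{\binom b2}/(q)_b$, we can invert this relation:
$$R^{-1}G_a=\sum_{b,c\ge0}\frac{(-\tau s_0)^b(-\tau s_2)^cq^{\binom b2+\binom c2}}{(q)_b(q)_c}\,\rho_{a+b+c}^{-1}\,G_{a+b+c}.$$
In terms of the vectors $G_a/(q)_a$, the coefficients in these two formulas are $s_0^bs_2^c\,w(a,b,c;x^{\pm1},q^{\pm1})$. Apply this to the $i$-th and $(i+1)$-st factors of the product defining $e_A$, and compare coefficients. ∎

## 3. The flow formula

Let $K$ be a nontrivial knot that is the closure of a homogeneous word $\beta\in B_n$, in which $\sigma_i$ has sign $\varepsilon_i$.

**We may assume that each generator occurs at least twice.** Each occurs at least once, since $K$ is a knot. If $\sigma_i$ occurs exactly once, then $\beta$ is conjugate to $\beta'\beta''\sigma_i^{\pm1}$, where $\beta'$ involves only indices below $i$ and $\beta''$ only indices above $i$. Its closure is a connected sum. Deleting $\sigma_i^{\pm1}$ and lowering the indices in $\beta''$ by one gives a homogeneous word in $B_{n-1}$ with the same closure.

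Place the crossings, in order, at distinct nonzero *times* in $\mathbb R/\mathbb Z$. The crossings $\sigma_i^{\varepsilon_i}$ form *column* $i$, and $\varepsilon_v$ denotes the sign of a crossing $v$. Let $d_\pm$ be the numbers of positive and negative crossings, and $n_\pm$ the numbers of positive and negative columns. Put
$$d=d_++d_-,\qquad g=\tfrac12(d-n+1),\qquad\lambda=d_--n_-,\qquad\ell=g-\lambda.$$
By [St], $g$ is the genus of $K$.

For $\eta\in\{\pm1\}^{n-1}$, define a directed graph $\Gamma_\eta$ whose vertices are the crossings. For each $v$ in column $i$ and each existing column $j\in\{i-1,i,i+1\}$, there is one edge $u\to v$. Its source $u$ is the crossing of column $j$ that cyclically comes last before $v$ if $\eta_j=1$, and first after $v$ if $\eta_j=-1$.

This edge has *type* a, b or c according as $j=i$, $j=i-1$ or $j=i+1$. It runs from $u$ to $v$ forward in time if $\eta_j=1$ and backward if $\eta_j=-1$. Its *displacement* is the signed time elapsed, which has sign $\eta_j$ and absolute value less than $1$. The graph has no loops, and no two edges have the same source and the same target.

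A *flow* $\xi$ assigns nonnegative integers to the edges so that inflow equals outflow at each vertex. Let $a_v,b_v,c_v$ be its values on the edges of the three types entering $v$, with value $0$ for a missing edge. Put
$$m_v=a_v+\tfrac12(b_v+c_v),\qquad m(\xi)=\sum_vm_v,\qquad\omega(\xi)=\sum_{\text{edges }e}\xi(e)\cdot\text{displacement}(e).$$
The flow across the *wall* between two adjacent columns is the same in both directions, so the *degree* $m(\xi)$ is an integer. The number $\omega(\xi)$ is the signed flow through time $0$, so it is an integer too. Define
$$W(\xi)=\prod_v(-1)^{a_v}\left[q^{\binom{a_v}2+m_v}\frac{(q)_{a_v+b_v+c_v}}{(q)_{a_v}(q)_{b_v}(q)_{c_v}}\right]_{q\mapsto q^{\varepsilon_v}},\qquad S^\pm_\beta=\sum_{\xi\text{ on }\Gamma_\varepsilon}x^{m(\xi)}q^{\pm\omega(\xi)}W(\xi).$$

**Proposition 3.1.** *Let $\bar\beta$ be the word $\beta$ read backwards. Then*
$$F_K=(-1)^{\lambda+1}q^\ell x^{g-1}\big(S^-_\beta-x^nq^{n_+-n_-}S^+_{\bar\beta}\big).$$

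For example, $\beta=\sigma_1^3$ gives $-q\sum_a(-1)^ax^{3a}q^{a(3a+1)/2}(1-x^2q^{2a+1})$, the known series of the right-handed trefoil.

*Proof.* **Step 1: states.** A *state* consists of integers $b_v,c_v\ge0$ for each crossing, together with an integer label on each column that depends on time. We require $b_v=0$ in column $1$ and $c_v=0$ in column $n-1$. Labels change only at the times of crossings. At a crossing $v$ in column $i$, the labels of columns $i-1,i,i+1$ change by $-b_v$, $b_v+c_v$, $-c_v$, and the other labels do not change.

Let $A_v$ be the label of the column of $v$ just before $v$, and let $M$ be the sum of the labels at time $0$. Following each column from time $0$ to its first crossing expresses $M$ as a fixed linear form in the $A_v,b_v,c_v$ with nonnegative integer coefficients.

An *$\eta$-state* is a state whose labels in column $i$ are all $\ge0$ if $\eta_i=1$, and all $\le-1$ if $\eta_i=-1$. The $\eta$-states correspond bijectively to the flows on $\Gamma_\eta$. The $b_v,c_v$ are kept, and for $v$ in column $i$,
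$$A_v=a_v\quad(\eta_i=1),\qquad A_v=-1-a_v-b_v-c_v\quad(\eta_i=-1).\tag{3.1}$$
To see this, let $\nu$ be the total flow at a given time on the edges with source in column $i$. The label of that column is then $\nu$ if $\eta_i=1$, and $-1-\nu$ if $\eta_i=-1$. In particular,
$$M=\omega-\#\{i:\eta_i=-1\}.\tag{3.2}$$

Write $+$ for $(1,\dots,1)$, and set
$$L(z,x)=\sum_{+\text{-states}}z^M\prod_vw(A_v,b_v,c_v;x^{\varepsilon_v},q^{\varepsilon_v}).$$
In Lemma 2.1 the index $A_0$ never increases. It is therefore constant along any contribution to the trace, and its value is arbitrary. Hence
$$\operatorname{Tr}(z^{\deg}\beta\mid V^{\otimes n})=\frac{L(z,x)}{1-z}.\tag{3.3}$$
The coefficients of both sides are Laurent polynomials in $x^{1/2}$ and $q^{1/2}$, so we may specialize these variables.

**Step 2: finite colors.** Put $x=q^{-N}$. By (2.1), $R$ interchanges $V_N\otimes V$ and $V\otimes V_N$.

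Consider a monomial, and let $I$ be the set of positions at which its exponent is less than $N$. Its diagonal entry in $\beta$ vanishes unless the permutation of $\beta$ preserves $I$. That permutation is an $n$-cycle, so $I$ must be empty or everything. Thus the trace on $V^{\otimes n}$ is the sum of the traces on $V_N^{\otimes n}$ and $(V/V_N)^{\otimes n}$.

Let $\kappa_i=(q)_{N+i}/(q)_i$. Substitution in (2.1) gives the following relation between matrix entries:
$$R_{N+i,N+j}^{N+i',N+j'}\Big|_{x=q^{-N}}=\frac{\kappa_i\kappa_j}{\kappa_{i'}\kappa_{j'}}\,R_{i,j}^{i',j'}\Big|_{x=q^N}.$$
So the action on $(V/V_N)^{\otimes n}$ is conjugate to the action on $V^{\otimes n}$ at $x=q^N$, with degrees shifted by $nN$. Therefore
$$(1-z)\operatorname{Tr}(z^{\deg}\beta\mid V_N^{\otimes n})=L(z,q^{-N})-z^{nN}L(z,q^N).\tag{3.4}$$

**Step 3: inversion.** This step follows the method of [R, P21]. Introduce indeterminates $X_v,Y_v,Z_v$, and give a state the weight
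$$\mu=\prod_vX_v^{A_v}Y_v^{b_v}Z_v^{c_v}\,\frac{(A_v+1)(A_v+2)\cdots(A_v+b_v+c_v)}{b_v!\,c_v!}.$$
For $v$ in column $i$, give the edges of types a, b, c entering $v$ the weights
$$(X_v,Y_v,Z_v)\ \text{ if }\eta_i=1,\qquad(1/X_v,\,-Y_v/X_v,\,-Z_v/X_v)\ \text{ if }\eta_i=-1.$$
Let $H_\eta$ be the matrix whose $(v,u)$ entry is the weight of the edge $u\to v$. Let $X_\eta$ be the product of the $X_v$ over the columns with $\eta_i=-1$.

By (3.1), $X_\eta\mu$ equals $\prod_v\frac{(a_v+b_v+c_v)!}{a_v!\,b_v!\,c_v!}$ times the product of the edge weights raised to the flow values. MacMahon's master theorem says that the sum of these quantities over all flows is $1/\det(1-H_\eta)$.

Put $D=\det(1-H_+)$. We claim that
$$X_\eta\det(1-H_\eta)=\Big(\prod_i\eta_i\Big)D.$$
Call a time interval between consecutive crossings of a column a *face* of that column. Form a square matrix with rows indexed by crossings and columns indexed by faces. Row $v$ has entry $1$ at the face just after $v$ and entry $-X_v$ at the face just before $v$. It has entries $-Y_v$ and $-Z_v$ at the faces to the left and right of $v$, when these exist.

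Identifying each face with its earlier endpoint turns this matrix into $1-H_+$. In each braid column with $\eta_i=-1$, use the later endpoints instead and multiply row $v$ by $-1/X_v$. The result is $1-H_\eta$. A braid column with $k$ crossings contributes the sign $(-1)^{k-1}$ from the cyclic relabeling and $(-1)^k$ from the rows. This proves the claim.

Thus $\sum_{\eta\text{-states}}\mu=(\prod_i\eta_i)/D$. For a polynomial $p$ in the $A_v,b_v,c_v$, let $\hat p$ be the same polynomial in the operators $X_v\partial_{X_v}$, $Y_v\partial_{Y_v}$, $Z_v\partial_{Z_v}$. Differentiating gives
$$\sum_{\eta\text{-states}}p\,\mu=\Big(\prod_i\eta_i\Big)\,\hat p\,(1/D).\tag{3.5}$$
Here $\hat p(1/D)$ is a polynomial divided by a power of $D$, and it does not depend on $\eta$. The equality means equality of series after multiplication by that power of $D$.

Now put $q=e^\hbar$. There are polynomials $p_k$ in the $A_v,b_v,c_v$, with $p_0=1$, such that for every state
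$$\prod_vw(A_v,b_v,c_v;x^{\varepsilon_v},q^{\varepsilon_v})=\prod_vw(A_v,b_v,c_v;x^{\varepsilon_v},1)\cdot\sum_kp_k\hbar^k.$$
Indeed, $\log\frac{e^{l\hbar}-1}{l\hbar}$ is a power series in $l\hbar$, and the sums $\sum_{l=A+1}^{A+b+c}l^j$ are polynomials in $A,b,c$.

Specialize $(X_v,Y_v,Z_v)$ to $(-x^{\varepsilon_v},x^{\varepsilon_v/2},x^{\varepsilon_v/2})$, with each variable multiplied by the power of $z$ prescribed by the linear form $M$. Then $x^{(d_+-d_-)/2}\mu$ becomes $z^M\prod_vw(A_v,b_v,c_v;x^{\varepsilon_v},1)$. Write $D(z,x)$ for the specialization of $D$, and define the specialized series
$$\mathcal L(z,x)=x^{(d_+-d_-)/2}\sum_k\hbar^k\,\hat p_k(1/D)\ \in\ \mathbb Q[z,x^{\pm1/2},D(z,x)^{-1}][[\hbar]].$$
There are finitely many $+$-states with a given $M$. So (3.5) shows that the expansion of $\mathcal L$ in powers of $z$ is $L$.

At $x=q=1$ the operator $R$ exchanges the two variables, so the trace in (3.3) is $1/(1-z^n)$. Hence $D(z,1)=1+z+\dots+z^{n-1}$, and $D(1,1)=n\ne0$.

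**Step 4: conclusion.** With $\mathcal L$ in place of $L$, (3.4) is an identity in $\mathbb Q[z,D(z,1)^{-1}][[\hbar]]$. Since $D(1,1)\neq0$, we may substitute $z=q^{-1}$. Comparing with (2.2) gives
$$(x^{-1/2}-x^{1/2})\mathcal J_K=q^{(1-n)/2}\big(x^{-n/2}\mathcal L(q^{-1},x)-x^{n/2}\mathcal L(q^{-1},x^{-1})\big)\tag{3.6}$$
at $x=e^{-N\hbar}$, for every $N\ge1$.

The $\hbar$-coefficients of both sides are rational in $x^{1/2}$ and regular at $x^{1/2}=1$. A power series in $u$ and $\hbar$ that vanishes at $u=-N\hbar$ for all $N\geq1$ is zero. Taking $x=e^u$, we see that (3.6) holds identically.

Setting $z=q^{-1}$ in $\mathcal L$ is the same as setting $z=1$ and replacing $\sum p_k\hbar^k$ by $e^{-M\hbar}\sum p_k\hbar^k$. At $z=1$, the edge weights of $\Gamma_\varepsilon$ specialize to $(-x,x^{1/2},x^{1/2})$. So (3.5) with $\eta=\varepsilon$ computes the expansion of $\mathcal L(q^{-1},x)$ at $x=0$. By (2.3), (3.1) and (3.2), this expansion is
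$$(-1)^{n_-+d_-}\,x^{d/2}\,q^{(d_+-d_-)/2+n_-}\,S^-_\beta.$$

For $\mathcal L(q^{-1},x^{-1})$ we use $\eta=-\varepsilon$ in the same way. The graph $\Gamma_{-\varepsilon}$ of $\beta$ is the graph $\Gamma_\varepsilon$ of $\bar\beta$ with all displacements negated. The expansion is therefore
$$(-1)^{n_++d_+}\,x^{d/2}\,q^{(d_+-d_-)/2+n_+}\,S^+_{\bar\beta}.$$

Both signs equal $(-1)^\lambda$, because $d+n-1$ is even. Also $\frac12(1-n+d_+-d_-)+n_-=\ell$. Substituting into (3.6) and multiplying by $-x^{-1/2}$ proves the proposition. ∎

## 4. The degree bound

All flows in this section are on $\Gamma_\varepsilon$. A *cycle* means a directed cycle with no repeated vertex, regarded as a flow. Every flow is a sum of cycles. Define
$$\Lambda(\xi)=-\omega(\xi)+\sum_v\varepsilon_vm_v,\qquad Q(\xi)=\sum_v\Big(\binom{a_v}2+a_vb_v+a_vc_v+b_vc_v\Big).$$
The $q$-trinomial coefficient in $W$ is a polynomial with exponents between $0$ and $a_vb_v+a_vc_v+b_vc_v$. Hence
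$$\deg_q\big(q^{-\omega(\xi)}W(\xi)\big)\le\Lambda(\xi)+Q(\xi),\tag{4.1}$$
where $\deg_q$ denotes the highest exponent.

For two cycles, let $I(\gamma,\gamma')$ be the number of common vertices at which their entering edges are neither both of type b nor both of type c. If $\xi=\sum_j\gamma_j$ is a sum of cycles, possibly with repetitions, then
$$\Lambda(\xi)=\sum_j\Lambda(\gamma_j),\qquad Q(\xi)=\sum_{j<k}I(\gamma_j,\gamma_k).\tag{4.2}$$

Call a cycle *short* if it has degree $1$, and *long* otherwise. Since there are no loops, a short cycle consists of two vertices in adjacent columns, joined by one edge of type b and one of type c.

**Lemma 4.1.** *Every cycle $\gamma$ satisfies $\Lambda(\gamma)\le m(\gamma)-1$ and $\omega(\gamma)\le m(\gamma)$. If $n\le3$, then $\omega(\gamma)\le1$.*

*Proof.* The integer $m-\Lambda=\omega+\sum_{\varepsilon_v=-1}2m_v$ is a sum of contributions from the vertices of $\gamma$. A positive vertex contributes the displacement of its outgoing edge, which is positive. A negative vertex contributes that displacement, which exceeds $-1$, plus $2m_v\ge1$. All contributions are positive, so $m-\Lambda\ge1$.

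If $\gamma$ stays in one column, then $\omega=\pm1$ and the remaining claims hold. Suppose it visits $k\ge2$ columns. Then it crosses $k-1$ walls, so $k-1\le\min(m,n-2)$.

The edges of $\gamma$ with source in a given column have time intervals contained in distinct faces of that column. At least one of these edges leaves the column and so does not span its whole face. Their total displacement is therefore less than $1$. Thus $\omega<k$, and so $\omega\le k-1$. ∎

**Lemma 4.2.** *If the cycles $\gamma,\gamma'$ are not both short, then*
$$I(\gamma,\gamma')\le m(\gamma)+m(\gamma')-2.$$

*Proof.* Consider the flow $\gamma+\gamma'$. Define the *defect* of a visited vertex $v$ to be $m_v-1$ if $v$ is counted by $I$, and $m_v$ otherwise. It depends only on the types of the entering edges:

| entering types | a | b or c | aa | ab or ac | bb or cc | bc |
|---|---|---|---|---|---|---|
| defect | $1$ | $1/2$ | $1$ | $1/2$ | $1$ | $0$ |

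The total defect is the integer $m(\gamma)+m(\gamma')-I(\gamma,\gamma')$. Suppose it is at most $1$. We show that both cycles are short.

If only one column were visited, both cycles would run through that whole column, and the total defect would be at least $2$. So the leftmost and rightmost visited columns are distinct.

No vertex in these two columns has type bc. Hence each of them contains exactly one visited vertex, of defect $1/2$, and every other visited vertex has type bc. The two extreme vertices are not entered by edges of type a, since there are no loops. So each is entered exactly once, and no edge of type a is used at all.

The flow across the leftmost wall is therefore $1$ in each direction. In every intermediate column $\sum b_v=\sum c_v$, so the flow is $1$ in each direction across every wall between the extreme columns. Each such wall is thus crossed by exactly one of the two cycles.

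It follows that each intermediate column has exactly one visited vertex. One cycle enters it from the left and the other from the right, so adjacent walls belong to different cycles. But the walls crossed by a single cycle are consecutive. Each cycle therefore crosses just one wall, once in each direction, and is short. ∎

**Lemma 4.3.** *Every flow has a decomposition into cycles in which $I(\gamma,\gamma')\le1$ whenever $\gamma$ is short and $\gamma'$ is long.*

*Proof.* Choose a decomposition with as few short cycles as possible. Suppose that a short cycle $\gamma$ with vertices $u,v$ and a long cycle $\gamma'$ have $I(\gamma,\gamma')=2$. Then $\gamma'$ passes through $u$ and $v$ and uses neither edge of $\gamma$.

Cut $\gamma'$ into a path from $u$ to $v$ and a path from $v$ to $u$. Each has at least two edges, because the graph has no parallel edges. Close each path with the appropriate edge of $\gamma$. This writes $\gamma+\gamma'$ as a sum of two cycles with at least three vertices each. Both are long, which contradicts the choice of decomposition. ∎

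**Proposition 4.4.** *Every flow of degree $m$ satisfies*
$$\Lambda+Q\le\frac{m^2}4,\qquad\Lambda+Q+2\omega+n-1\le\frac{(m+n)^2}4.$$

*Proof.* Take a decomposition as in Lemma 4.3. Suppose it has $r$ long cycles, of total degree $t\ge2r$, and $s$ short cycles. Then $m=t+s$.

Number the walls from left to right. Let $s_0$ and $s_1$ be the numbers of short cycles crossing even and odd walls. Two short cycles have $I\le1$ if their walls are adjacent. Otherwise they have $I=0$, including when their walls coincide.

By (4.2) and Lemmas 4.1–4.3,
$$\begin{aligned}\Lambda+Q&\le(t-r)+\big((r-1)t-r(r-1)\big)+rs+s_0s_1\\&=r(t-r)+rs+s_0s_1\\&\le\frac{t^2}4+\frac{ts}2+s_0s_1.\end{aligned}\tag{4.3}$$
Since $s_0s_1\le s^2/4$, the first inequality follows.

If $n\ge4$, the second inequality follows from the first, because $2\omega\le2m\le mn/2$ and $n-1\le n^2/4$.

If $n\le3$, there is at most one wall, so $s_0s_1=0$. Lemma 4.1 gives $2\omega\le2(r+s)\le t+2s$. By (4.3), the right side of the second inequality minus the left side is at least
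$$\frac{s^2}4+\Big(\frac n2-2\Big)s+\Big(\frac n2-1\Big)t+\frac{(n-2)^2}4.$$
For $n=3$ this equals $(s-1)^2/4+t/2\ge0$. For $n=2$ we have $s=0$, and it equals $0$. ∎

**Proof of Theorem 2.** By Proposition 3.1,
$$\sum_m\Phi_mx^m=S^-_\beta-x^nq^{n_+-n_-}S^+_{\bar\beta}.$$
Apply (4.1) and the first inequality of Proposition 4.4 to $\beta$. Apply (4.1) and the second inequality to $\bar\beta$, noting that $n_+-n_-\le n-1$. In both summands, the coefficient of $x^m$ then has $\deg_q\le m^2/4$.

Replacing $\beta$ by $\beta^{-1}$ reverses both time and all signs. This preserves the graph $\Gamma_\varepsilon$ and negates $\omega$, every $\varepsilon_v$, and $n_+-n_-$. It therefore replaces $\Phi_m(q)$ by $\Phi_m(q^{-1})$. The upper bound for $\beta^{-1}$ gives $\delta(\Phi_m)\ge-m^2/4$. All exponents are integers, so the degree bound follows.

There are at most $3d$ edges, and a flow of degree $m$ has $\sum_v(a_v+b_v+c_v)\le2m$. So there are at most $(2m+1)^{3d}$ such flows, and the absolute values of the coefficients of each $W(\xi)$ sum to at most $3^{2m}$. The corresponding sum for $\Phi_m$ is at most $2(2m+1)^{3d}9^m$.

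For sharpness, recall the formula for the figure-eight knot [P21, S]:
$$f_m=\sum_{k=0}^mq^{-k(m-k)}\frac{(q)_{m+k}}{(q)_{2k}(q)_{m-k}}.$$
It has nonnegative coefficients and extreme exponents $\pm\lfloor m^2/4\rfloor$. The connected sum of $g$ copies of $4_1$ is a homogeneous braid knot of genus $g$. Since $\mathcal J$ is multiplicative, its normalized series is $(1-x)^{1-g}F_{4_1}^g$. No cancellation occurs in this product, so both extreme exponents occur for every $m$. ∎

## 5. The theta formula

Put
$$\alpha_k=(-1)^kq^{\binom{k+1}2}a_{-k-1},\qquad\psi_i=(-1)^iq^{\binom{i+1}2}f_i,\qquad\vartheta_i=(-1)^iq^{-\binom{i+1}2}\theta_i.$$
Then (1.2) reads
$$\sum_k\frac{\alpha_k}{(x)_{k+1}(q/x)_k}=\frac1{\theta(x)}\sum_i\psi_i\,\vartheta_i(x).\tag{5.1}$$
Park's change of basis ([P21, Prop. 2], restated as [S, Prop. 4.1]) becomes
$$\psi_i=\sum_{k\le i}(-1)^{i-k}q^{\binom{i-k+1}2}\frac{(q)_{i+k}}{(q)_{2k}(q)_{i-k}}\,\alpha_k,\tag{5.2}$$
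$$\alpha_k=\sum_{i\le k}t_{ki}\,\psi_i,\qquad t_{ki}=q^{k-i}\frac{(1-q^{2i+1})(q)_{2k}}{(q)_{k-i}(q)_{k+i+1}}.\tag{5.3}$$

The entries of both matrices have valuation at least $|k-i|$. They are also $O(|q|^{|k-i|})$, uniformly in $i,k$ and for $q$ in compact subsets of the unit disc, because $|(q)_j|$ is bounded above and away from zero there.

In particular, $\delta(\alpha_k)\ge k+C$ for all $k$ if and only if $\delta(\psi_i)\ge i+C$ for all $i$. This is the reformulation of (LBC) stated in the introduction. The condition $\delta(\psi_i)\to\infty$ of Theorem 3(a) is strictly weaker.

**Proof of Theorem 3.** The bounds on the matrix entries show that $\delta(\alpha_k)\to\infty$ if and only if $\delta(\psi_i)\to\infty$. They also show that $\sum|\alpha_k|<\infty$ if and only if $\sum|\psi_i|<\infty$.

In case (a), the factors $1/((x)_{k+1}(q/x)_k)$ and $\vartheta_i$ have valuation $0$. In case (b), they tend to finite nonzero limits. This proves the convergence criteria.

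When the criterion holds, substitute (5.3) into the left side of (5.1). The same bounds justify interchanging the two sums. As in [S], the inner sum is evaluated by Warnaar's identity [W, Thm. 1.5]:
$$1+\sum_{j\ge1}(-1)^jq^{\binom j2}(a^j+b^j)=(q)_\infty(a)_\infty(b)_\infty\sum_{l\ge0}\frac{(ab/q)_{2l}\,q^l}{(q)_l(a)_l(b)_l(ab)_l}.$$
Take $a=q^{i+1}x$ and $b=q^{i+1}/x$. Then $t_{i+l,i}=q^l(ab/q)_{2l}/((q)_l(ab)_l)$, and so
$$\sum_{k\ge i}\frac{t_{ki}}{(x)_{k+1}(q/x)_k}=\frac{\vartheta_i(x)}{\theta(x)}.$$
This proves (5.1). ∎

**Proof of Theorem 1.** (a) We have $\psi_i=0$ for $i<g-1$, and hence $\alpha_k=0$ for $k<g-1$. For $i=g-1+m$, Theorem 2 gives
$$\delta(q^{-i}\psi_i)\ge\ell+\binom{g-1}2+(g-1)m+\Big(\binom m2-\Big\lfloor\frac{m^2}4\Big\rfloor\Big),\tag{5.4}$$
with equality for $m=0$. The last bracket is nonnegative.

By (5.3), $(-1)^kq^{\binom k2}a_{-k-1}=q^{-k}\alpha_k$ is a linear combination of the $q^{-i}\psi_i$ with coefficients in $1+q\mathbb Z[[q]]$. Its valuation is therefore at least $\ell+\binom{g-1}2$. If $g\ge2$, only the term $m=0$ has this valuation, so equality holds for all $k\ge g-1$.

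The denominators in (1.1) are invariant under $q\mapsto q^{-1}$. Applying the same argument to $F_K(x,q^{-1})$ gives the statements about the highest exponent.

(b) The formal identity follows from (5.4) and Theorem 3(a).

Let $q$ range over a compact subset of the punctured disc. By Theorem 2, $|f_i(q)|\le C^{i+1}|q|^{-i^2/4}$ for some $C$. So $\sum_i|q^{-i}\psi_i|$ converges uniformly, and (5.3) gives, uniformly,
$$\alpha_k=O(|q|^k).\tag{5.5}$$
The functions $\vartheta_i$ are locally bounded, uniformly in $i$. Hence both $\sum_i\psi_i\vartheta_i$ and
$$\theta P_K=(q)_\infty\sum_k\alpha_k\,(q^{k+1}x)_\infty(q^{k+1}/x)_\infty$$
converge absolutely and locally uniformly on $\mathbb C^*\times\{0<|q|<1\}$. Their sums are holomorphic, and they agree by Theorem 3(b).

(c) The terms of (1.1) with $k<M$ add up to a rational function that is regular at $0$ and agrees with $F_K$ modulo $x^M$. It remains to bound the terms with $k\ge M$.

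For small $x$, the number $|(x)_{k+1}|$ is bounded away from zero uniformly in $k$, and $|(q/x)_M|\ge c|x|^{-M}$ for some $c>0$. The remaining product $\prod_{j=M+1}^k|1-q^j/x|$ is also bounded away from zero, uniformly in $k$ and in the allowed $x$:

- Each factor with $|q^j/x|\ge2$ is at least $1$.
- The number of factors with $1/2<|q^j/x|<2$ is bounded, and each is at least $\rho$.
- The factors with $|q^j/x|\le1/2$ have product at least $\prod_{j\ge0}(1-|q|^j/2)$.

So the terms with $k\ge M$ contribute $O(|x|^M\sum_k|\alpha_k|)$, which is $O(|x|^M)$ by (5.5). ∎

## 6. Convergence of the surgery formulas

Up to normalization, the Gukov–Manolescu formula [GM] for $p/r$ surgery on $K$ is a signed sum of some of the terms
$$f_i(q)\,q^{-\frac rp\left(i+\frac12\pm\frac1{2r}\right)^2},\qquad i\ge0.\tag{6.1}$$
For positive integer surgeries, Svoboda [S, §7] writes Park's regularized formula as
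$$\sum_{j\ge1}r_j\,(1-q^{-j})\sum_{l=0}^{j-1}q^{j(lp+a)-(lp+a)^2/p},\qquad r_j=\operatorname{Res}_{x=q^j}P_K,\quad0\le a<p.\tag{6.2}$$
Fractional powers of $q$ are defined by a local choice of $\log q$.

**Corollary 4.** *Let $K$ be a nontrivial homogeneous braid knot. The sum of the terms (6.1) converges absolutely and locally uniformly on $0<|q|<1$ whenever $-4<p/r<0$, and the constant $4$ cannot be increased. The series (6.2) converges in the same sense for every integer $p\ge1$.*

*Proof.* If $-4<p/r<0$, then $-r/p>1/4$, and convergence follows from $|f_i|\le C^{i+1}|q|^{-i^2/4}$. For the figure-eight knot and $0<q<1$ we have $f_i\ge q^{-\lfloor i^2/4\rfloor}$, so the terms (6.1) are unbounded when $p/r<-4$.

By Theorem 1(b), the residues of $P_K$ may be computed termwise. For $j\geq1$ this gives
$$r_j=(-1)^{j+1}q^{\binom{j+1}2}\sum_{k\ge j}\frac{\alpha_k}{(q)_{k-j}(q)_{k+j}},$$
which is $O(|q|^{\binom{j+1}2+j})$ by (5.5). The exponents in the inner sum of (6.2) are nonnegative, because $0\le lp+a<jp$. So the $j$-th term of (6.2) is $O(j|q|^{\binom{j+1}2})$. ∎

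The corollary concerns convergence only. It does not assert that the sums are independent of the surgery presentation.
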